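# Existentially closed locally finite groups with prescribed outer automorphism group in every uncountable cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that, for every uncountable cardinal λ, every locally finite group of cardinality at most λ embeds in 2^λ pairwise non-isomorphic complete existentially closed locally finite groups of cardinality λ. More generally, the outer automorphism group can be any group of cardinality at most λ. When cf λ > ω, the groups can be made full in Shelah's sense. For such λ we also construct complete examples with no soluble subgroup of cardinality λ.

## 1. Introduction

We write *lf* for locally finite. An lf group H is *existentially closed* (*exlf*) if, for all finite groups F ≤ E, every embedding F → H extends to an embedding of E. Such groups are non-abelian simple [Ha; KW, Ch. 6]. In particular, for each prime p they are generated by their elements of order p. A group is *complete* if it has trivial centre and all its automorphisms are inner. The unique countable exlf group is not complete.

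### Previous results

The first three results below are quoted from the survey in [S1, §0].

- Hickin [Hi] constructed complete exlf groups of cardinality ℵ₁.
- Assuming GCH, Thomas [T] constructed them in all successor cardinalities, with no soluble subgroup of full cardinality.
- Dugas and Göbel [DG] embedded each lf group of cardinality at most μ = μ^ℵ₀ in a complete exlf group of cardinality μ⁺.
- Under the same hypothesis, Shelah [S1, Theorem 5.1] obtained a complete extension which is also *full* and realizes only definable types over the given group. He asked whether this holds in every uncountable cardinality λ, and whether abelian subgroups of cardinality λ can be avoided [S1, Question 5.2(3),(2)].
- Shelah [S2] later obtained complete extensions of the same cardinality λ, with a fullness property, for a large class of cardinals. That work uses strong colourings and a covering hypothesis: for a suitable θ ≤ λ, there are λ countably infinite subsets of λ such that every subset of size θ contains one of them. This hypothesis can fail. Under Martin's Axiom it fails for all uncountable λ < 2^ℵ₀. The case of all cardinals [S2, Question 0.3] and the problem of prescribing the outer automorphism group are left there for future work.

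Every group is the outer automorphism group of an lf p-group [BG], but p-groups are not exlf. The recent papers [B] and [CS] concern groups that are existentially closed among all groups. They use amalgamated free products and HNN extensions, which do not preserve local finiteness.

### New results

Schemes, fullness and splitting are defined in §2.

**Theorem A.** *Let λ be an uncountable cardinal and θ ≤ λ a regular uncountable cardinal. Let G be an lf group and Γ any group acting on G, possibly trivially, with |G|, |Γ| ≤ λ. Let 𝔖 be a set of at most λ schemes. Then there are 2^λ pairwise non-isomorphic exlf groups H ≥ G of cardinality λ with the following properties.*

1. *The action of Γ extends to H, and the natural map H ⋊ Γ → Aut(H) is an isomorphism. Thus Out(H) ≅ Γ, and H is complete if Γ = 1.*
2. *H is the union of a continuous increasing chain $(G_\alpha)_{\alpha<\theta}$ with $G_0=G$, and every 𝔖-type over each $G_\alpha$ is realized in H. If θ = cf λ, then H is 𝔖-full over G.*
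3. *The type over G of each finite tuple from H does not split over some finite subgroup of G.*

One can always take θ = ℵ₁, so complete extensions exist in every uncountable cardinality. This settles both problems left in [S2].

Theorem A also answers [S1, Question 5.2(3)]. The condition cf λ > ω for fullness is necessary: a full group of uncountable cardinality of cofinality ω has outer automorphisms [S1, Claim 5.5].

Parts (1) and (2) of [S1, Theorem 5.1] are the case λ = θ = μ⁺, μ = μ^ℵ₀ ≥ |G| and Γ = 1, with 𝔖 the set of all schemes. Indeed, for exlf G, property 3 is Shelah's relation $G\le_\Omega H$ [S1, 1.2(3)]. For general G, one first passes to an exlf $\le_\Omega$-extension and uses transitivity [S1, 1.23, 2.13, 1.8(7)].

**Theorem B.** *If cf λ > ω, then every lf group of cardinality less than λ embeds in a complete exlf group of cardinality λ that has no soluble subgroup of cardinality λ.*

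This removes GCH from the result of Thomas quoted above and extends it to limit cardinals of uncountable cofinality. It gives the groups without abelian subgroups of cardinality λ asked for in [S1, Question 5.2(2)].

We do not address the remaining parts of Question 5.2. Nor do we address the refinement in [S1, Theorem 5.1(3)] that all types over G come from 𝔖.

### Method and credit

Section 2 is a self-contained version of material from [S1]. The idea of proving that φ is inner by showing φ(a) ∈ ⟨F, a⟩ for a fixed finite F is also from [S1]. Marking subgroups as centralizers of later elements appears in [CS] and [B].

The main new step is Lemma 5.1. It shows that every automorphism almost preserves a distinguished direct sum, in whose summands we code rigid structures. No prediction principle or colouring theorem is needed, only Fodor's lemma.

**Notation.** $\mathbb F_p[Y]$ is the permutation module with basis Y. For B ≤ A, let m be the basis vector B in $\mathbb F_p[A/B]\rtimes A$. Then

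$$C_A(m)=B,\qquad mam^{-1}=(m-a\cdot m)\,a\quad(a\in A).\tag{1}$$

We use freely that an extension of an lf group by an lf group is lf.

## 2. Schemes

A *scheme* 𝔰 consists of a finite group $F_{\mathfrak s}$ and a rule. To each embedding ι of $F_{\mathfrak s}$ in an lf group A, the rule assigns an lf extension $A\langle c\rangle_\iota$ generated by A and a finite tuple c of fixed length. We require functoriality: every embedding j: A → A′ of lf groups extends to an embedding $A\langle c\rangle_\iota\to A'\langle c\rangle_{j\iota}$ with c ↦ c.

This restates [S1, Definition 0.9] for schemes with a complete parameter type. Any other scheme there splits into countably many of these. There are at most 2^ℵ₀ schemes.

For τ = (𝔰, ι), let $q_\tau(A)$ be the quantifier-free type of c over A. Its *parameters* are the elements of $\iota(F_{\mathfrak s})$. It is an *𝔖-type* if 𝔰 ∈ 𝔖.

A group H ≥ G of cardinality λ is *𝔖-full over G* if it has an enumeration $(h_i)_{i<\lambda}$ with the following property [S1, Definition 1.15]. For each j < λ, every 𝔖-type over $\langle G,h_i:i<j\rangle$ is realized in H, and has λ realizations unless it is realized in that subgroup.

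The type of c over G *does not split over* the finite subgroup F if, for each finite B with F ≤ B ≤ G, every embedding B → G fixing F pointwise extends to an embedding of ⟨B, c⟩ fixing c.

**Lemma 2.1.** *For finite groups F ≤ E, there is a scheme with $F_{\mathfrak s}=F$ in which c enumerates a copy of E over F.*

*Proof.* We use a form of B. H. Neumann's permutational product, as in [S1, §2]. Let F ≤ A, and fix a set I of size |E : F|. Call a right action of $A*_FE$ on A × I *admissible* if A acts by right multiplication on the first coordinate and E acts regularly on each block aF × I. Admissible actions exist, since each block is isomorphic to E as an F-set.

Let A⟨c⟩ be the quotient of $A*_FE$ by the intersection of the kernels of all admissible actions. Both A and E embed in it.

Suppose F ≤ B ≤ A. An admissible action for A restricts to a disjoint union of copies of admissible actions for B, on the sets aB × I. Every admissible action for B occurs in this way. Hence B⟨c⟩ → A⟨c⟩ is injective, which gives functoriality.

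If B is finite, it has finitely many admissible actions, all on a finite set. So B⟨c⟩ is finite, and A⟨c⟩ is lf. ∎

Every scheme has the following intersection property in $A\langle c\rangle_\iota$:

$$\iota(F_{\mathfrak s})\le B\le A\quad\Longrightarrow\quad\langle B,c\rangle\cap A=B.\tag{2}$$

To see this, put $A'=\mathbb F_2[A/B]\rtimes A$. Conjugation by the element m of (1) extends to an embedding of $A'\langle c\rangle_\iota$ in itself fixing B and c. So m centralizes ⟨B, c⟩ ∩ A, which therefore equals B.

**Lemma 2.2.** *Let A be lf, with |A|, |𝔖| ≤ λ. There is an lf group A⁺ of cardinality at most λ, generated by A and tuples $c_{\tau,i}$, where i < λ and τ = (𝔰, ι) with 𝔰 ∈ 𝔖 and $\iota:F_{\mathfrak s}\to A$ an embedding, such that:*

*(a) Each $c_{\tau,i}$ realizes $q_\tau(A)$. For fixed τ these tuples are distinct, unless they consist of parameters of τ.*

*(b) Each γ ∈ Aut(A) extends to A⁺ by $c_{(\mathfrak s,\iota),i}\mapsto c_{(\mathfrak s,\gamma\iota),i}$.*

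*(c) Let J be a finite set of indices (τ, i), let F ≤ A contain their parameters, and let F ≤ B ≤ A. Then $\langle B,c_J\rangle\cap A=B$. Every embedding B → A fixing F pointwise extends to an embedding $\langle B,c_J\rangle\to A^+$ fixing $c_J$.*

*Proof.* This is the symmetrization of [S1, §3]. For each well-ordering ≺ of the indices, form $A^\prec$ by adjoining tuples $c^\prec_{\tau,i}$ in that order. Each is adjoined by its scheme over the group built so far. Let $A^+\le\prod_\prec A^\prec$ be generated by the diagonal copy of A and the tuples $c_{\tau,i}=(c^\prec_{\tau,i})_\prec$.

Take J, F, B as in (c). By functoriality and induction on |J|, the group $\langle B,c_J^\prec\rangle$ is the one obtained from B by adjoining just the tuples in J, in the order ≺. It therefore depends only on the restriction of ≺ to J.

For finite B, it follows that $\langle B,c_J\rangle$ embeds in a finite product of finite groups. Thus A⁺ is lf. Applying functoriality and (2) in each coordinate gives (a) and (c). Finally, γ permutes the indices and their well-orderings, and induces isomorphisms $A^\prec\to A^{\gamma(\prec)}$. This gives (b). ∎

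## 3. Coding structures in groups

The constructions here are variants of the classical codings of graphs by groups (Mekler) and of groups by graphs (Frucht, de Groot, Sabidussi).

A *structure* is a set X with two irreflexive binary relations R, S and a unary relation P. Connectedness refers to the undirected graph underlying R ∪ S.

For p ∈ {7, 13, 19, 31}, fix $\omega_p\in\mathbb F_p^\times$ of order 3. Define $N(X)=M(X)\rtimes\mathbb F_3[X]$, where M(X) is the direct sum of the cyclic groups in the table below. A vector $v\in\mathbb F_3[X]$ acts on a summand of order p and character χ as multiplication by $\omega_p^{\chi(v)}$.

| One summand for each | Order | Character χ(v) |
|---|---|---|
| x ∈ X, denoted $L_x$ | 7 | v(x) |
| (x, y) ∈ R | 13 | v(x) − v(y) |
| (x, y) ∈ S | 19 | v(x) − v(y) |
| x ∈ P | 31 | v(x) |

The group N(X) is lf and metabelian, and has no element of order 2 or 5. The construction is functorial for isomorphisms. It takes induced substructures to subgroups and disjoint unions to direct sums.

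**Lemma 3.1.** *Every isomorphism ψ: N(X) → N(Y) induces an isomorphism of structures $\bar\psi:X\to Y$, given by $\psi(L_x)=L_{\bar\psi(x)}$.*

*Proof.* For each of the four primes p, the summands of order p have distinct characters. They are therefore exactly the normal subgroups of order p. In particular, $\bar\psi$ is a well-defined bijection.

Regard the characters as homomorphisms $N(X)\to\mathbb F_3$. They are determined by conjugation, so ψ respects them. Write $\chi_x$ for the character of $L_x$. Then (x, y) ∈ R exactly when some normal subgroup of order 13 has character $\chi_x-\chi_y$. The relations S and P are recovered in the same way. ∎

Let Λ be a group, ν ≥ |Λ| an infinite ordinal, and Z ⊆ ν. List Λ as $(a_i)_{0<i<\nu}$, allowing repetitions. Let X(Λ, ν, Z) have universe Λ × ν and relations

$$R=\{((g,i),(g,j)):i<j\},\qquad S=\{((g,i),(ga_i,0)):i>0\},\qquad P=\Lambda\times Z.$$

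The group Λ acts freely on this structure by left multiplication.

**Lemma 3.2.** *The structure X(Λ, ν, Z) is connected, its isomorphism type determines ν and Z, and its automorphism group is Λ. For any two points y, y′, there are only finitely many a ∈ Λ such that ay′ is equal or adjacent to y.*

*Proof.* Connectedness and the last assertion are immediate from the definition.

The R-components are the fibres {g} × ν, each well-ordered in type ν. So an isomorphism between two such structures has the form (g, i) ↦ (f(g), i), and it preserves ν and Z. For an automorphism, preservation of S gives $f(ga_i)=f(g)a_i$. Hence f(g) = f(1)g for all g. ∎

## 4. The construction for Theorem A

Add to 𝔖 the countably many schemes from Lemma 2.1. Fix Z ⊆ λ.

We build a continuous chain $(G_\alpha)_{\alpha\le\theta}$ of lf groups with compatible Γ-actions, together with Γ-invariant subgroups $N_\alpha\le G_{\alpha+1}$. Put $G_{-1}=1$ and $G_0=G$. For −1 ≤ β ≤ α, put

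$$U_{\beta,\alpha}=\langle G_\beta,\ N_\xi:0\le\xi<\alpha\rangle\le G_\alpha.$$

Write α ≡ k if the finite part of α is congruent to k modulo 3. In particular, limit ordinals are ≡ 0.

**Coding step (α ≡ 0).** With λ + α denoting the ordinal sum, put

$$\Lambda_\alpha=G_\alpha\rtimes\Gamma,\qquad X_\alpha=X(\Lambda_\alpha,\lambda+\alpha,Z),\qquad W=N(X_\alpha)\rtimes G_\alpha.$$

Define

$$G_{\alpha+1}=W\wr C_2=(W\times t_\alpha Wt_\alpha)\rtimes\langle t_\alpha\rangle,\qquad N_\alpha=t_\alpha N(X_\alpha)t_\alpha.$$

The group Γ acts on W by conjugation inside $N(X_\alpha)\rtimes\Lambda_\alpha$. Extend this action by fixing the involution $t_\alpha$.

**Marking step (α ≡ 1).** Put $N_\alpha=1$ and

$$G_{\alpha+1}=\Big(\bigoplus_{-1\le\beta\le\alpha}\mathbb F_5[G_\alpha/U_{\beta,\alpha}]\Big)\rtimes G_\alpha,$$

with the natural Γ-action. Let $m_{\alpha,\beta}$ be the basis vector given by the trivial coset in the β-th summand.

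**Closing step (α ≡ 2).** Put $N_\alpha=1$ and $G_{\alpha+1}=G_\alpha^+$, with the action from Lemma 2.2(b).

Let $H=H_Z=G_\theta$. Then |H| = λ. By the closing steps, $G_\delta$ is exlf for every nonzero limit δ ≤ θ, and every 𝔖-type over each $G_\alpha$ (α < θ) is realized in H.

Suppose θ = cf λ. Write H as an increasing union of sets $Y_\alpha$ (α < θ) of size less than λ. Enumerate the sets $Y_\alpha\cap G_\alpha$ in turn, without repetitions. This enumerates H in order type λ, and every proper initial segment lies in some $G_\alpha$ with α < θ. By Lemma 2.2(a), H is 𝔖-full over G. This proves property 2.

### The distinguished subgroups

For −1 ≤ β < θ, define

$$U_\beta=\langle G_\beta,\ N_\xi:0\le\xi<\theta\rangle,\qquad T_\beta=\langle N_\xi:\max(\beta,0)\le\xi<\theta\rangle.$$

The subgroups $U_\beta$ increase with β. Each $N_\xi$ centralizes $G_\xi$, meets it trivially, and lies in $G_{\xi+1}$. Hence $T_\beta$ is the direct sum of its factors $N_\xi$, and for β ≤ α,

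$$U_\beta=G_\beta\times T_\beta,\qquad U_\beta\cap G_\alpha=U_{\beta,\alpha},\qquad U_\beta\cap G_{\alpha+1}=U_{\beta,\alpha}\times N_\alpha.\tag{3}$$

In particular, every element of order 5 in $U_\beta$ lies in $G_\beta$.

Let F ≤ H be finite, and let r be a finite subset of {−1} ∪ θ. An *(F, r)-map* is an embedding f: B → H, where B ≥ F is a finite subgroup of H, which fixes F pointwise and satisfies

$$b\in U_\beta\iff f(b)\in U_\beta\qquad(b\in B,\ \beta\in r).$$

**Lemma 4.1.** *Let 0 ≤ α ≤ ε ≤ θ, let $E\le G_\varepsilon$ be finite, and let s ⊆ {−1} ∪ θ be finite. There are a finite $F\le G_\alpha$ and a finite r such that, for every finite B with $F\le B\le G_\alpha$:*

*(i) $\langle B,E\rangle\cap G_\alpha=B$.*

*(ii) Every (F, r)-map $B\to G_\alpha$ extends to an (E, s)-map $\langle B,E\rangle\to G_\varepsilon$.*

*Proof.* Use induction on ε. The case ε = α is trivial. At a limit, E lies in an earlier group.

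The statement also composes. Suppose it holds for (α, η) and for (η, ε). From (E, s) obtain (E₁, s₁) in $G_\eta$, and from that obtain (F, r) in $G_\alpha$. Then pass from B to ⟨B, E₁⟩ and on to ⟨B, E₁, E⟩.

So we may assume ε = α + 1. We may discard every β > α from s, since $U_\beta$ then contains $G_{\alpha+1}$. Below, f denotes an (F, r)-map $B\to G_\alpha$.

*Closing step.* Take r = s. Choose finite F and J as in Lemma 2.2(c) with $E\le\langle F,c_J\rangle$. That lemma gives (i) and an extension of f fixing E.

*Marking step.* Choose finite F and r ⊇ s with $E\le\langle F,m_{\alpha,\beta}:\beta\in r\rangle$. We have

$$\langle B,m_{\alpha,\beta}:\beta\in r\rangle=\Big(\bigoplus_{\beta\in r}\mathbb F_5[B/(B\cap U_\beta)]\Big)\rtimes B.$$

This gives (i). Since $f(B\cap U_\beta)=f(B)\cap U_\beta$ for β ∈ r, it also gives an extension of f fixing these $m_{\alpha,\beta}$, and hence fixing E.

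In both of these cases, (i) for B and for f(B) shows that the extension sends elements outside $G_\alpha$ to elements outside $G_\alpha$. By (3), $U_\beta\cap G_{\alpha+1}\le G_\alpha$ for β ∈ s. So the extension is an (E, s)-map.

*Coding step.* Take r = s. Choose finite $Y\subseteq X_\alpha$ and finite $F\le G_\alpha$ with $E\le\langle N(Y),F,t_\alpha\rangle$. By Lemma 3.2, we can enlarge F, keeping it finite, to contain every $a\in G_\alpha$ for which a point of aY is equal or adjacent to a point of Y. The finite group

$$K(B,Y)=(N(BY)\rtimes B)\wr C_2\le G_{\alpha+1}\tag{4}$$

contains ⟨B, E⟩ and meets $G_\alpha$ in B. This proves (i).

For a ∈ B, either a ∈ F and f(a) = a, or neither a nor f(a) lies in F. Apply this to $a=b^{-1}b'$. It shows that by ↦ f(b)y is a well-defined isomorphism BY → f(B)Y of induced substructures.

Thus f extends to an isomorphism K(B, Y) → K(f(B), Y) fixing N(Y), F and $t_\alpha$. For β ∈ s, (3) gives

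$$K(B,Y)\cap U_\beta=(B\cap U_\beta)\times t_\alpha N(BY)t_\alpha,$$

and likewise for f(B). So the extension restricts to an (E, s)-map on ⟨B, E⟩. ∎

We have $G\cap U_{-1}=1$, and $G\le U_\beta$ for β ≥ 0. The condition involving r is therefore vacuous for maps within G. Lemma 4.1 with α = 0 and ε = θ now proves property 3.

## 5. Isomorphisms

Let $H=H_Z$ and $H'=H_{Z'}$, and use primes for the objects belonging to H′. Let φ: H′ → H be an isomorphism.

**Lemma 5.1.** *Fix ξ with −1 ≤ ξ < θ. For all sufficiently large β < θ, the following holds. If β ≤ α < θ, α ≡ 1, $m=m_{\alpha,\beta}$ and $y\in\varphi(U'_\xi)\cap G_\alpha$, then*

$$m-y\cdot m\in\varphi(U'_\xi).$$

*Proof.* For each nonzero limit δ with ξ < δ < θ, put $d_\delta=\varphi(m'_{\delta+1,\xi})$. By (1) and (3),

$$\text{for }h\in\varphi(G'_\delta):\qquad h\in\varphi(U'_\xi)\iff[h,d_\delta]=1.\tag{5}$$

Apply Lemma 4.1 to $G_\delta\le H$, with $E=\langle d_\delta\rangle$ and s = ∅. We obtain $F_\delta\le G_\delta$ and $r_\delta$. We may delete every η ≥ δ from $r_\delta$, since $G_\delta\le U_\eta$.

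Both $F_\delta$ and $r_\delta$ are finite. By Fodor's lemma, there are β₀ < θ and a stationary set Σ ⊆ θ such that $F_\delta\le G_{\beta_0}$ and $r_\delta\subseteq[-1,\beta_0]$ for all δ ∈ Σ.

Let β ≥ β₀, and take α, m, y as in the statement. Choose δ ∈ Σ above α such that both y and $mym^{-1}$ lie in $\varphi(G'_\delta)$. Put $B=\langle F_\delta,y\rangle\le G_\alpha$, and let $f:B\to G_\delta$ be conjugation by m.

The map f fixes $B\cap U_\beta$ pointwise, and this subgroup contains $F_\delta$. If $b\in B\setminus U_\beta$, then $f(b)\in G_{\alpha+1}\setminus G_\alpha$ by (1), so $f(b)\notin U_\beta$ by (3). Since $U_\eta\le U_\beta$ for all $\eta\in r_\delta$, it follows that f is an $(F_\delta,r_\delta)$-map.

Hence f extends to an embedding of $\langle B,d_\delta\rangle$ fixing $d_\delta$. By (5), y commutes with $d_\delta$, so $f(y)=mym^{-1}$ does too. By (5) again, $mym^{-1}\in\varphi(U'_\xi)$. Multiplying on the right by $y^{-1}$ gives the result. ∎

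In this lemma, if $y\notin U_\beta$, then m and y·m are distinct basis vectors, so m − y·m has order 5.

**Lemma 5.2.** *For a club of δ < θ, we have $\varphi(G'_\delta)=G_\delta$ and $\varphi(T'_\delta)=T_\delta$.*

*Proof.* The group $U'_{-1}$ has no element of order 5. Lemma 5.1 therefore gives

$$\varphi(U'_{-1})\le U_\beta\quad\text{for all large }\beta<\theta.\tag{6}$$

Next, let ξ < θ be a nonzero limit. We show that $\varphi(G'_\xi)\le G_\beta$ for some β < θ. Choose β large enough for Lemma 5.1 and such that $\sigma=\varphi(t'_\xi)\in G_\beta$.

Suppose $y\in\varphi(G'_\xi)\setminus U_\beta$. Choose α ≥ β with α ≡ 1 and $y\in G_\alpha$, and put $m=m_{\alpha,\beta}$. The element m − y·m lies in $\varphi(U'_\xi)$ and has order 5, so it lies in $\varphi(G'_\xi)$.

Since $t'_\xi G'_\xi t'_\xi$ centralizes $G'_\xi$, the element $w=\sigma y\sigma^{-1}\in G_\alpha$ fixes the vector m − y·m. The coefficients 1 and −1 are different in $\mathbb F_5$, so w fixes m. Thus $w\in U_\beta$. As $\sigma\in U_\beta$, we get $y\in U_\beta$, a contradiction.

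So $\varphi(G'_\xi)\le U_\beta$. The exlf group $G'_\xi$ is generated by elements of order 5, and therefore $\varphi(G'_\xi)\le G_\beta$.

The same arguments apply to φ⁻¹. Hence $\varphi(G'_\delta)=G_\delta$ for a club of limit ordinals δ. By (6) for φ and φ⁻¹, all large δ in this club also satisfy $\varphi(U'_\delta)=U_\delta$.

Finally, $G_\delta$ has trivial centre, so $T_\delta$ is the centralizer of $G_\delta$ in $U_\delta$. The same holds in H′. Thus $\varphi(T'_\delta)=T_\delta$. ∎

### Non-isomorphism

Fix δ in this club. Identify $N_\alpha$ with $N(X_\alpha)$ by conjugation with $t_\alpha$. Then

$$T_\delta=N\Big(\bigsqcup\{X_\alpha:\delta\le\alpha<\theta,\ \alpha\equiv0\}\Big),$$

and similarly for $T'_\delta$. By Lemma 3.1, φ induces an isomorphism of these disjoint unions. It maps the connected component $X'_\delta$ onto some $X_\alpha$. Lemma 3.2 gives λ + δ = λ + α and Z′ = Z. In particular, α = δ.

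Choosing one group $H_Z$ for each Z ⊆ λ therefore gives 2^λ pairwise non-isomorphic groups.

### Automorphisms

It remains to prove property 1. Take H′ = H and φ ∈ Aut(H). Shrink the club so that its members are limits of limit ordinals.

**Lemma 5.3.** *For δ in this club, the restriction of φ to $G_\delta$ is induced by an element of $\Lambda_\delta=G_\delta\rtimes\Gamma$.*

*Proof.* We have just seen that φ induces an automorphism of $X_\delta$. By Lemma 3.2, it is multiplication by some gγ with $g\in G_\delta$ and γ ∈ Γ. Replacing φ by φγ⁻¹, we may assume γ = 1. Writing $L_x$ for the summands of order 7 in $N_\delta$, we have

$$\varphi(L_x)=L_{gx}\qquad(x\in X_\delta).$$

We show that φ restricts to an inner automorphism of $G_\delta$.

*Step 1. There is a finite $F\le G_\delta$ such that a ∈ ⟨F, φ(a)⟩ for all $a\in G_\delta$.*

Fix $x\in X_\delta$, and put $E=\varphi(\langle t_\delta,L_x\rangle)$. Apply Lemma 4.1(i) to $G_{\delta+1}\le H$ and E, obtaining a finite $F_1\le G_{\delta+1}$.

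Choose finite $Y\subseteq X_\delta$ and finite $F\le G_\delta$ with $F_1\le\langle N(Y),F,t_\delta\rangle$. Enlarge F to contain g and every $b\in G_\delta$ with bx ∈ Y. There are only finitely many such b, because the action is free.

Let $a\in G_\delta$ and B = ⟨F, φ(a)⟩. Conjugation by $t_\delta at_\delta$ takes $L_x$ to $L_{ax}$. Applying φ, and using the notation (4), we get

$$L_{gax}\le\langle\varphi(a),E\rangle\cap G_{\delta+1}\le\langle\varphi(a),F_1\rangle\le K(B,Y).$$

Hence gax ∈ BY. For some b ∈ B we have $b^{-1}gax\in Y$, and so $b^{-1}ga\in F$. Thus a ∈ B.

*Step 2. The restriction ψ of φ⁻¹ to $G_\delta$ is inner.*

By Step 1, ψ(b) ∈ ⟨F, b⟩ for all $b\in G_\delta$. So ψ maps every finite subgroup containing F onto itself. By local finiteness, the same holds for every subgroup of $G_\delta$ containing F.

Let α < δ be a nonzero limit with $F\le G_\alpha$, and write $t=t_\alpha$. For an involution $a\in G_\alpha$, the element ψ(tat) lies in F × ⟨tat⟩ and centralizes $\psi(G_\alpha)=G_\alpha$. Since $G_\alpha$ has trivial centre, ψ(tat) = tat. Involutions generate $G_\alpha$, so ψ fixes $tG_\alpha t$ pointwise. Consequently

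$$\psi(a)=\psi(t)\,tat\,\psi(t)=hah^{-1}\quad(a\in G_\alpha),\qquad\text{where }h=\psi(t)t\in\langle F,t\rangle=F\wr C_2.$$

The element h normalizes $G_\alpha$, so it lies in F × tFt. Thus ψ acts on $G_\alpha$ as conjugation by an element of F. As F is finite, a single element works for cofinally many α < δ. That element induces ψ on $G_\delta$. ∎

For each nonzero limit β ≤ θ, the group $G_\beta\rtimes\Gamma$ acts faithfully on $G_\beta$. Indeed, suppose gγ acts trivially. Choose α < β with α ≡ 0 and $g\in G_\alpha$. Then g centralizes $N_\alpha$, so γ acts trivially on $N_\alpha$. Since Γ acts freely on $X_\alpha$, we get γ = 1. Then g is central in $G_\beta$, so g = 1.

In particular, H ⋊ Γ → Aut(H) is injective.

For surjectivity, choose $\rho_\delta\in G_\delta\rtimes\Gamma$ as in Lemma 5.3 for each δ in the club. By Fodor's lemma, there is a nonzero limit β < θ such that $\rho_\delta\in G_\beta\rtimes\Gamma$ for stationarily many δ > β. These elements all agree with φ on $G_\beta$, so by faithfulness they are equal. Their common value induces φ on H.

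This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Write $A\le_mB$ if A is *almost malnormal* in B, meaning that A ≤ B and $A\cap gAg^{-1}$ is finite for all g ∈ B ∖ A. This relation is transitive. For fixed A, it is preserved under unions of chains of groups B. We also use two further facts.

**(M1)** If $A\le_mB$, then the normalizer in B of any infinite subgroup of A lies in A.

**(M2)** Suppose $A\le_mB$, and B acts on a group K so that $C_A(k)$ is finite for all k ≠ 1. Then $A\le_mK\rtimes B$.

The first is immediate. For the second, let g = kb ∉ A. An equation ag = ga′ with a, a′ ∈ A forces a to centralize k. This leaves finitely many possibilities for a if k ≠ 1. If k = 1, use $A\le_mB$.

**Lemma 6.1.** *Every lf group A has an lf extension $A^*$ with $A\le_mA^*$ and $|A^*|\le|A|+\aleph_0$ such that, for all finite F ≤ E, every embedding F → A extends to an embedding $E\to A^*$.*

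*Proof.* By transfinite iteration, it suffices to treat one embedding, which we regard as an inclusion. Lemma 2.1 gives an lf group Q = ⟨A, E⟩. We modify it in the manner of the Magnus embedding.

In $\mathbb F_2[Q/F]\rtimes Q$, let m be the trivial coset, and put $Q^*=\langle A,mEm^{-1}\rangle$. Since m centralizes F, the group $Q^*$ contains a copy of E over F.

Let $\partial:\mathbb F_2[Q/F]\to\mathbb F_2[Q/A]$ be the linear map given by qF ↦ qA. The elements vq satisfying ∂v = A + qA form a subgroup. This subgroup contains A and $mEm^{-1}$, and hence $Q^*$.

So any $g=vq\in Q^*\setminus A$ has v ≠ 0. The group $A\cap gAg^{-1}$ fixes v. It is therefore finite, since v has finite non-empty support and point stabilizers in Q/F are finite. ∎

### The chain

Let G be lf with |G| < λ. Put θ = cf λ and Σ = {δ < θ : cf δ = ω}. We build a continuous chain $(G_\alpha)_{\alpha\le\theta}$ with $G_0=G$.

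For α ∉ Σ, put

$$G_{\alpha+1}=(\mathbb F_2[G_\alpha]\rtimes G_\alpha)^*.$$

For δ ∈ Σ, choose increasing successor ordinals $\alpha_n$ cofinal in δ, and nonzero vectors $v_n\in\mathbb F_2[G_{\alpha_n}]$. Put

$$D_n=\langle v_k:k<n\rangle\le G_{\alpha_n},\qquad D=\bigcup_nD_n.$$

The retraction $\mathbb F_2[G_{\alpha_n}]\rtimes G_{\alpha_n}\to G_{\alpha_n}$ shows that $D_{n+1}\cap G_{\alpha_n}=D_n$. Hence D is infinite and $D\cap G_{\alpha_n}=D_n$ for all n. Each element of $G_\delta$ lies in $G_{\alpha_n}$ for all large n. So every $G_\delta$-conjugate of D meets every $G_\alpha$ (α < δ) in a finite group. Define

$$V_\delta=\mathbb F_2[G_\delta/D],\qquad X_\delta=X(G_\delta,\nu_\delta,\varnothing),\qquad G_{\delta+1}=(V_\delta\times N(X_\delta))\rtimes G_\delta.$$

Here the ordinals $\nu_\delta<\lambda$ are chosen so that $\nu_\delta\ge|G_\delta|$ and $\sup_{\delta\in\Sigma}\nu_\delta=\lambda$.

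Then $|G_\alpha|<\lambda$ for α < θ, and $H=G_\theta$ has cardinality λ. For each nonzero limit δ ≤ θ, the group $G_\delta$ is exlf.

We claim that $G_\alpha\le_mG_\varepsilon$ whenever α ∉ Σ and α ≤ ε ≤ θ. Use induction on ε. Limits are clear. A step from η ∉ Σ to η + 1 is covered by (M2), Lemma 6.1 and transitivity. For a step from δ ∈ Σ, we have α < δ. The group $G_\alpha$ has finite point stabilizers on both $G_\delta/D$ and $X_\delta$. Each nontrivial element of $V_\delta\times N(X_\delta)$ has finite non-empty support in the union of these sets, so (M2) applies.

### Soluble subgroups

Call a subgroup of H *bounded* if it lies in some $G_\alpha$ with α < θ. By (M1), a subgroup with an infinite bounded normal subgroup is bounded.

Every soluble K ≤ H is bounded, by induction on its derived length. Indeed, suppose K is infinite and [K, K] is bounded. Then [K, K] and any countably infinite subset of K generate an infinite bounded normal subgroup of K.

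Thus H has no soluble subgroup of cardinality λ.

### Completeness

Let φ ∈ Aut(H). For δ ∈ Σ, the groups $\varphi^{\pm1}(G_{\delta+1})$ have infinite soluble normal subgroups, so they are bounded. Hence $\varphi(G_\delta)=G_\delta$ for a club of δ. Fix such a δ in Σ.

We claim that $G_{\delta+1}$ is the least almost malnormal subgroup of H containing $G_\delta$. Let $G_\delta\le K\le_mH$. Each basis vector of $V_\delta$ centralizes a $G_\delta$-conjugate of the infinite group D, so $V_\delta\le K$ by (M1). The group $V_\delta$ is infinite, because $G_1$ is infinite and $D\cap G_1$ is finite. Since $V_\delta$ is normal in $G_{\delta+1}$, (M1) gives $G_{\delta+1}\le K$, as claimed.

Therefore $\varphi(G_{\delta+1})=G_{\delta+1}$. As $G_\delta$ is simple and contains involutions, $N(X_\delta)$ is the largest normal subgroup of $G_{\delta+1}$ whose elements all have odd order. So φ preserves $N(X_\delta)$.

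By Lemmas 3.1 and 3.2, φ induces on $X_\delta$ multiplication by some $g_\delta\in G_\delta$. For $a\in G_\delta$, the elements φ(a) and $g_\delta ag_\delta^{-1}$ then act in the same way on $X_\delta$. The action is free, so they are equal.

If δ < δ′ are two such ordinals, then $g_\delta^{-1}g_{\delta'}$ centralizes $G_\delta$. By (M1) it lies in $G_1$, hence in the centre of $G_\delta$, which is trivial. So all the $g_\delta$ coincide, and φ is inner. ∎

## References

[B] M. Brescia, *Complete existentially closed groups at successor cardinals*, arXiv:2612.00501.

[BG] G. Braun and R. Göbel, *Outer automorphisms of locally finite p-groups*, J. Algebra 264 (2003).

[CS] S. M. Corson and S. Shelah, *On κ-existentially closed groups with few automorphisms*, arXiv:2610.39700.

[DG] M. Dugas and R. Göbel, *On locally finite p-groups and a problem of Philip Hall's*, J. Algebra 159 (1993).

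[Ha] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. 34 (1959), 305–319.

[Hi] K. Hickin, *Complete universal locally finite groups*, Trans. Amer. Math. Soc. 239 (1978), 213–227.

[KW] O. H. Kegel and B. A. F. Wehrfritz, *Locally Finite Groups*, North-Holland, 1973.

[S1] S. Shelah, *Existentially closed locally finite groups* (Sh312), arXiv:1102.5578. Numbering follows the version of 26 August 2021.

[S2] S. Shelah, *LF groups, aec amalgamation, few automorphisms* (Sh1098), arXiv:1901.09747. Statements and numbering follow the arXiv version.

[T] S. Thomas, *Complete universal locally finite groups of large cardinality*, in Logic Colloquium '84, North-Holland, 1986.
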